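# Quasilinear simulation of quantum Turing machines, and a tight quadratic converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Ying proved that quantum Turing machines (QTMs) and quantum random access machines (QRAMs) simulate each other. Their exponents are 2 from QTMs to QRAMs, and 4 (logarithmic cost) or 8 (unit cost) in the other direction. We reduce these exponents to 1, 2 and 3, and show that the first two are optimal. In particular, $T$ steps of a QTM can be simulated exactly by a circuit of size $O(T\log^2T)$, which improves Yao's quadratic bound of 1993.

## 1. Introduction

### Models

We use the models of [WY]. A QTM has one tape, possibly with several tracks. Its amplitudes $\delta(p,a,b,q,d)$, with $d\in\{\mathsf L,\mathsf R\}$, are polynomial-time computable and define a unitary evolution $U$. The input occupies cells $0,\dots,n-1$, and the head starts at cell 0.

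Let $F$ project onto the final state $q_f$. Let $\psi_0$ be the initial configuration, and put $\psi_{t+1}=U(I-F)\psi_t$. The machine *halts within time $T$* if
$$\Phi=\sum_{t\le T}|t\rangle\otimes F\psi_t$$
is a unit vector. The binary output is obtained by measuring the output track of $\Phi$ and deleting blanks.

A QRAM is a Cook–Reckhow RAM, with addition, subtraction, sign tests, indirect addressing and sequential input and output. It can also apply $H$, $\pi/8$ and CNOT gates and measurements to classically addressed qubits. An instruction costs $\Theta(1)$ under *unit cost*, and the total bit length of its operands (at least 1) under *logarithmic cost*. Time is the maximum over branches of positive probability. A function $T(n)\ge n$ is *constructible* if a QRAM computes it in time $O(T(n))$.

### Previous and new bounds

The quadratic circuit simulation is due to Yao [Yao]; see also [NO]. Molina and Watrous [MW] obtained linear depth, still with quadratic size. The three QRAM bounds below are Theorem 4.2 of [WY]. We know of no later improvement of any of the four.

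| Simulation of time $T$ | Best previous bound | This paper | Lower bound |
|---|---|---|---|
| QTM by circuit | $O(T^2)$ | $O(T\log^2T)$ | $\Omega(T)$, trivial |
| QTM by unit-cost QRAM, fixed error | $T^2\operatorname{polylog}T$ | $O(T\log^2T)$ | $\Omega(T)$, trivial |
| Logarithmic-cost QRAM by QTM | $O(T^4)$ | $O(T^2)$ | $\Omega(T^2)$, new |
| Unit-cost QRAM by QTM | $O(T^8)$ | $O(T^3\log^2T)$ | $\Omega(T^2)$, new |

Write $\mathbb D=\mathbb Z[1/\sqrt2,i]$. Implied constants depend on the simulated machine, but not on $n$ or $\varepsilon$.

**Theorem 1.** Let $M$ be a QTM.

(a) For $T\ge\max(n,1)$, a circuit on $O(T)$ qubits maps every $n$-bit input exactly to $U^T\psi_0$, in a fixed encoding of configurations and with clean ancillas. If $M$ halts within time $T$, the same holds with $\Phi$ in place of $U^T\psi_0$. The circuit has $O(T\log^2T)$ NOT, CNOT and Toffoli gates, and $O(T)$ copies of two fixed gates. The entries of these two gates lie in the ring generated by the amplitudes of $M$ and their conjugates.

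(b) Suppose $M$ halts within constructible time $T(n)$, and let $0<\varepsilon<1$. A QRAM reproduces its output distribution within total variation distance $\varepsilon$, in unit-cost time
$$O(T\log^2(T/\varepsilon))+\operatorname{polylog}(T/\varepsilon).$$
Logarithmic cost adds a factor $O(\log(T/\varepsilon))$. If the amplitudes lie in $\mathbb D$, the simulation is exact, in unit-cost time $O(T\log^2T)$ and logarithmic-cost time $O(T\log^3T)$.

**Theorem 2.** For every $T(n)$-time QRAM there is a normal-form QTM with exactly the same output distribution and amplitudes in $\{0,1,\pm1/\sqrt2,e^{i\pi/4}\}$. It halts within time

(a) $O(T^2)$ under logarithmic cost;

(b) $O(T^2(w+\log^2T)\log^2T)$ under unit cost, if all register values have at most $w=w(n)$ bits. One can always take $w=O(T)$, which gives $O(T^3\log^2T)$.

**Theorem 3.** A QTM that solves either of the following problems with probability at least $2/3$ needs time $\Omega(n^2)$.

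(a) Given a string of length $n=3m$, output the inner product modulo 2 of its first and last thirds.

(b) Given a string of length $n=5m$, output it with every bit repeated five times.

A deterministic RAM solves (a) in unit-cost time $O(n)$ and logarithmic-cost time $O(n\log n)$. It solves (b) in time $O(n)$ under both costs. So no general $o(T^2)$ simulation exists, even with bounded error, and Theorem 2(a) is optimal up to a constant. For decision problems it is optimal up to a factor $\log^2T$. For unit cost with unbounded words, we do not close the gap between the exponents 2 and 3.

By [WY, Theorem 4.1], the QRAM bounds also hold for stored-program machines when $T(n)\ge n$. Section 5 gives a consequence for the class EQRAMP.

## 2. Proof of Theorem 1

The classical simulation of Pippenger and Fischer [PF] recentres a window of about $2^j$ cells around the head every $2^j$ steps. This fails for a QTM. The layout records where the head *was* at the last recentring, so two paths that reach the same configuration may no longer interfere.

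We use the coordinates $(u,v)$, the numbers of right and left moves so far. They are determined by the time $u+v$ and the head position $u-v$, so they carry no further history. They are also monotone, so a path crosses each dyadic boundary in these coordinates at most once. We make a path wait at each crossing until the circuit next rearranges a large enough window. Its total delay will depend only on $(u,v)$.

### 2.1 Local form of a step

The following is the decomposition behind the unidirection lemma of [BV].

**Lemma 4.** There are a unitary $V$ on the state and scanned cell, and complementary orthogonal projectors $P_{\mathsf R},P_{\mathsf L}$ on the state, such that $U$ applies $V$ and then moves the $P_d$-component in direction $d$. Their entries lie in the ring of Theorem 1(a).

*Proof.* Put $\langle q,b|V_d|p,a\rangle=\delta(p,a,b,q,d)$. Let $C_d$ be the span of the vectors $\delta(p,a,b,\cdot,d)\in\mathbb C^Q$, where $Q$ is the state set.

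Consider two otherwise blank configurations. One has state $p$, head at $-1$, and symbols $a,b'$ in cells $-1,1$. The other has state $p'$, head at $1$, and symbols $b,a'$ in those cells. Their images under $U$ are orthogonal, so
$$\sum_q\overline{\delta(p,a,b,q,\mathsf R)}\,\delta(p',a',b',q,\mathsf L)=0 .$$
Thus $C_{\mathsf R}\perp C_{\mathsf L}$, and $V_{\mathsf R}^\dagger V_{\mathsf L}=0$.

Configurations that differ only in the state and scanned symbol give $V_{\mathsf R}^\dagger V_{\mathsf R}+V_{\mathsf L}^\dagger V_{\mathsf L}=I$. Hence $V=V_{\mathsf R}+V_{\mathsf L}$ is unitary, and $C_{\mathsf R}\oplus C_{\mathsf L}=\mathbb C^Q$. Let $P_d$ project onto $C_d$. Then $V_d=(P_d\otimes I)V$ and $P_d\otimes I=V_dV^\dagger$. ∎

Encode $\mathsf R,\mathsf L$ as $0,1$ in a direction qubit, and put $D=P_{\mathsf R}\otimes I+P_{\mathsf L}\otimes X$. For $\chi$ in the range of $P_d$, the gate $D$ exchanges $\chi\otimes|0\rangle$ and $\chi\otimes|d\rangle$. Our two fixed gates are controlled-$V$ and controlled-$D$, extended by the identity on unused binary codes.

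### 2.2 The grid

Set $F_T=I$. For $t<T$, set $F_t=F$ to obtain $\Phi$, or $F_t=0$ to obtain $U^T\psi_0$. In this section $\psi_{t+1}=U(I-F_t)\psi_t$, and our goal is $\sum_t|t\rangle\otimes F_t\psi_t$.

Choose $J$ with $T<2^J\le2T$, and let $I_j=\{p\in\mathbb Z:|p|<2^j\}$. The circuit has a state register and one tape register for each cell of $I_J$.

The *vertices* are the pairs $g=(u,v)$ of nonnegative integers with $u+v\le T$. If $u+v<T$, an $\mathsf R$-edge leads from $g$ to $(u+1,v)$ and an $\mathsf L$-edge leads to $(u,v+1)$. Every vertex is also the source of a *halting edge*, which has no target. We write $e^-$ and $e^+$ for the source and target of $e$.

A label register $(u,v,d,z)$ stores an edge. It stores a moving edge of direction $d$ as $(e^+,d,0)$, and a halting edge as $(e^-,0,1)$.

Let $\varphi(g)$ be the component of $\psi_{u+v}$ with the head at $u-v$, viewed as a vector of the state and tape registers. For an edge $e$ leaving $g$, put
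$$\alpha_e=\begin{cases}P_d\,V_{[u-v]}\,(I-F_{u+v})\varphi(g)&\text{if $e$ has direction $d$},\\ F_{u+v}\varphi(g)&\text{if $e$ is halting},\end{cases}$$
where $V_{[p]}$ acts on the state and tape register $p$. By Lemma 4,
$$\varphi(g)=\sum_{e:\,e^+=g}\alpha_e\qquad(g\neq(0,0)).\tag{1}$$

### 2.3 Layouts and schedule

Let $u_j,v_j$ be the binary digits of $u,v$. Let $\rho_j(g)$ rotate the tape registers of $I_{j+1}$ cyclically by $-2^j(u_j-v_j)$ places. The *layout* of $g$ is
$$\pi(g)=\rho_0(g)\rho_1(g)\cdots\rho_{J-1}(g).$$
It brings cell $u-v$ to register 0. Indeed, by downward induction on $j$, the rotation $\rho_j(g)$ moves that cell from $\sum_{i\le j}2^i(u_i-v_i)\in I_{j+1}$ to $\sum_{i<j}2^i(u_i-v_i)\in I_j$.

Let $B$ be the least power of two with $B\ge J$. Let $\nu(i)$ be the exponent of 2 in $i$. Define
$$m_k=\max(1,2^k/B),\qquad f(u)=\sum_{i=1}^u m_{\nu(i)},\qquad\sigma(u,v)=f(u)+f(v).$$
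The circuit is divided into slots, and it executes vertex $g$ in slot $\sigma(g)$. At most $u/2^k$ integers $i\le u$ have $\nu(i)=k$. So $f(u)\le u+Ju/B\le2u$, and $\sigma\le2T$.

A moving edge has *level* $k$ if the coordinate it increments acquires a value $i$ with $\nu(i)=k$. Its endpoints then agree in all binary digits above position $k$, and $\sigma(e^+)-\sigma(e^-)=m_k$. Let $h(e)$ be the unique multiple of $m_k$ with
$$\sigma(e^-)<h(e)\le\sigma(e^+).\tag{2}$$
This is the slot in which $e$ changes layout. For halting edges put $h(e)=\sigma(e^+)=\infty$. Define $\lambda_s(e)=e^-$ for $s<h(e)$, and $\lambda_s(e)=e^+$ otherwise.

### 2.4 The circuit

We maintain the following invariant. After slot $s$, all scratch qubits are zero and the state is
$$\Psi_s=\sum_{e:\ \sigma(e^-)\le s<\sigma(e^+)}|e\rangle\otimes\pi(\lambda_s(e))\,\alpha_e.\tag{3}$$

Slot 0 loads the initial configuration, applies $V_{[0]}$ and $D$, and increments $u$ or $v$ according to $d$. This gives $\Psi_0$, because $F_0\psi_0=0$ and $\pi(0,0)=I$. Each slot $s=1,\dots,2T$ has two stages.

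**Stage A: change layouts.** Let $\kappa=\kappa(s)$ be the largest $k<J$ such that $m_k$ divides $s$. From the label $e$, compute $g=\lambda_{s-1}(e)$ and $g'=\lambda_s(e)$ in scratch registers. Controlled on their digits, apply
$$\rho_0(g')\cdots\rho_\kappa(g')\;\rho_\kappa(g)^{-1}\cdots\rho_0(g)^{-1}.\tag{4}$$
Then uncompute $g$ and $g'$ from the unchanged label.

If $g\ne g'$, then $h(e)=s$, so $e$ has level at most $\kappa$. In all cases, therefore, $\rho_j(g)=\rho_j(g')$ for $j>\kappa$. So (4) equals $\pi(g')\pi(g)^{-1}$, and every term now has layout $\pi(\lambda_s(e))$.

**Stage B: execute vertices.** Use a flag qubit $a$.

1. Flip $a$ if $z=0$ and $\sigma(u,v)=s$.
2. If $a=1$, apply $D$.
3. If $a=1$, flip $z$ on the range of $F_{u+v}$. This is a classical test.
4. If $a=1$ and $z=0$, apply $V_{[0]}$ and $D$, then increment $u$ or $v$ according to $d$.
5. Flip $a$ if the current label $e$ satisfies $\sigma(e^-)=s$.

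Fix a vertex $g$ with $\sigma(g)=s$. All edges entering $g$ occur in $\Psi_{s-1}$. By (2), they all have layout $\pi(g)$ after Stage A. Step 2 resets their direction qubits to 0, so by (1) their terms add up to $|g,0,0\rangle\otimes\pi(g)\varphi(g)$, with $a=1$.

Since $V_{[0]}\pi(g)=\pi(g)V_{[u-v]}$, steps 3 and 4 turn this into
$$\sum_{e:\,e^-=g}|e\rangle\otimes\pi(g)\alpha_e .$$
These new edges have $\lambda_s(e)=g$ by (2), and step 5 clears their flag.

Every term not flagged in step 1 has $\sigma(e^-)<s<\sigma(e^+)$ and is untouched by all five steps. This proves (3).

After slot $2T$ only halting edges remain. Undo $\pi(u,v)$, controlled on the label, and reset $z$. The state becomes
$$\sum_{u,v}|u,v\rangle\otimes F_{u+v}\varphi(u,v).$$
This is the goal state, since $(u,v)$ is an encoding of the pair (time, head position).

### 2.5 Size

We have
$$f(u)=u+\sum_{k=1}^{J-1}(m_k-m_{k-1})\lfloor u/2^k\rfloor ,$$
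and each coefficient is zero or a power of two. So $\sigma$ takes $O(J)$ additions of $O(J)$-bit numbers. The value $h(e)$ is $\sigma(e^+)$ rounded down to a multiple of $m_k$. All label computations in one slot, with their uncomputation, therefore use $O(J^2)$ gates.

A controlled rotation $\rho_j$ uses $O(2^j)$ controlled swaps. Thus (4) uses $O(2^{\kappa(s)})$ gates, and
$$\sum_{s=1}^{2T}2^{\kappa(s)}\le\sum_{k<J}2^k\,\frac{2T}{m_k}\le2TJB=O(TJ^2).$$
Each slot uses at most three copies of the fixed gates. This proves part (a).

### 2.6 Running the circuit on a QRAM

The gate list consists of nested loops over consecutive registers; a rotation is a product of three reversals. The QRAM computes $T$ and keeps the powers of two and the digits of $s$ in arrays. It then issues each gate with $O(1)$ amortized instructions on $O(\log T)$-bit numbers. Finally it measures the tape registers and prints the output.

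We use two synthesis theorems.

* Giles and Selinger [GS]: every unitary on qubits with entries in $\mathbb D$ has an exact circuit over $H$, $\pi/8$ and CNOT, with one clean ancilla.
* Kuperberg [Kup, Theorem 1.1]: fix a finite inverse-closed set that densely generates $SU(d)$. A polynomial-time algorithm approximates any element of $SU(d)$ to $b$ bits by a word of length $O(b^{3/2})$.

The first handles NOT and Toffoli. It also handles the two fixed gates when the amplitudes lie in $\mathbb D$.

In general, use the second theorem to compile the two fixed gates once, up to global phase, to error $\varepsilon/(6T+3)$. This takes time $\operatorname{polylog}(T/\varepsilon)$, and all uses of the two words together need $O(T\log^{3/2}(T/\varepsilon))$ gates. The final state has error at most $\varepsilon$ in norm, so the output has error at most $\varepsilon$ in total variation. This proves part (b). ∎

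## 3. Proof of Theorem 2

The simulation in [WY] first builds an irreversible single-tape machine and then records its history, which squares the running time. We make whole passes over the tape reversible, and record only one history symbol per step of a higher-level controller.

### 3.1 Reversible routines

We program with reversible flowcharts, as in [YAG]. The head carries a finite register. This register and the scanned cell are the *local data*. A node of a flowchart is one of the following:

* a permutation of the local data;
* an $H$ or $\pi/8$ gate on a qubit of the register;
* a head move;
* a test of a predicate of the local data;
* a join of two lines, with a predicate of the local data that must be true on arrival by the first line and false on arrival by the second.

Such a flowchart compiles to a QTM with constant slowdown and with the amplitudes of Theorem 2. Take the pairs (line, register value) as states. Each node maps its admissible (state, symbol) inputs unitarily onto its outputs. Different nodes have disjoint inputs and disjoint outputs. Implement a stationary node by a right move into a fresh state, followed by a left move. Add transitions from the initial state $q_0$ to the entry, from the exit to $q_f$, and the normal-form transition from $q_f$ to $q_0$. Finally, match unused inputs bijectively with unused outputs. Each state has a fixed direction of entry. The evolution is thus a local unitary followed by a state-controlled shift, so it is unitary.

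A loop needs a local predicate that recognizes its first iteration. Ours will always be a tape marker or a start state. A routine without quantum gates can be run backwards at the same cost. Below, "adding" to a track means bitwise XOR.

**Sweeps.** Consider a marked interval and a letter-to-letter finite transducer that reads some tracks in either direction. In time linear in the interval, a routine can add the transducer's output to another track, or its final state to the register, and restore everything else.

To do so, traverse the interval. At each cell, leave the old transducer state on a blank scratch track and keep the new state in the register. This operation is injective. Then retrace the traversal backwards, omitting the additions. This is Bennett's method [Ben].

A constant number of sweeps can increment a counter in place. Write its successor on a blank track, cancel the old value by adding the predecessor of the new one, and exchange the tracks.

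**Drags.** A *carriage* is a nonblank word of length $b$ on otherwise blank tracks, with marked ends. It can be shifted by one cell in $O(b)$ steps: the head walks along it, exchanging each symbol with one held in the register.

A *drag* moves a carriage from cell 0 to a marked stop cell $S$. At each position it performs $O(1)$ sweeps over the carriage. These add marks to the cell under its left end and may increment a counter in the carriage. The drag then runs backwards, omitting the addition of marks. Only the marks remain, and the time is $O(b(S+1))$. We use two drags.

* **Matching.** Given a word of length $b$, mark all its occurrences on another track that start in $[0,S]$. This takes time $O(b(S+1))$.
* **Counting.** Given three templates in $\{0,1,*\}^b$, mark for each template the cells of $[0,2^b)$ whose binary index matches it. The carriage holds the templates and its own position, and it lays the stop mark when that position is $1^b$. This takes time $O(b2^b)$.

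### 3.2 Controllers

A *controller* is a deterministic multitape Turing machine, not necessarily reversible. Its tapes are one-way infinite and include input, output, memory and query tapes. Each memory cell also holds a qubit, and the finite control holds one more; all start in $|0\rangle$.

An ordinary step costs 1. It may apply $H$, $\pi/8$ or a measurement to the control's qubit. It may instead apply SWAP or CNOT between that qubit and the scanned memory qubit.

There are two kinds of special step. Each costs the length $b\ge1$ of the word on the query tape.

* **JUMP.** Let $p$ be the start of the last occurrence of the query word on the memory tape, or 0 if there is none. Apply the transposition $(0\ p)$ to the position of the memory head.
* **Table calls**, needed only for part (b). A separate table holds $N$ *columns*, each a $W$-bit two's-complement integer. Here $N$ and $W$ are powers of two with $NW=2^b$, and bit $t$ of column $i$ is in cell $tN+i$. Thus a column is specified by a template, and the query word specifies three columns $i,j,k$. A call either compares columns $i$ and $j$, or XORs their sum or difference modulo $2^W$ into column $k$, where $k>i,j$. Initially only cell 1 of the table contains a 1.

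**Lemma 5.** Suppose every branch of a controller has cost at most $C$ and makes at most $K$ table calls, each with query length at most $\beta$. Then a QTM with the same output distribution halts within time $O(C^2+K\beta2^\beta)$. The QTM does not need to know these bounds.

*Proof.* Put the tapes, the table and the memory qubits on separate tracks, and represent the heads by markers. Keep the controller's state and qubit in the register. After $r$ steps, its heads have visited only cells in $[0,r]$. We keep the interval $[0,r+1]$ marked and simulate a step as follows.

1. Copy the state and the scanned classical symbols into a blank part $\gamma$ of the register. For a comparison, include its result. For a measurement, include a CNOT copy of the control's qubit.
2. Branch on $\gamma$. Exchange the old and new state and symbols, move the markers, and perform any gate or special operation. Rejoin the branches using $\gamma$.
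3. Move $\gamma$ to a history track at the right end of the interval, and extend the interval by one cell.

We may assume that the start state is never re-entered, so it recognizes the first iteration. On termination, swap the register onto a blank track. Apart from special operations, each step takes time $O(C)$.

For JUMP, perform a matching drag with a copy of the query word. A right-to-left sweep singles out the last mark $p$. If $p\ne0$, exchange the contents of the memory-head track at 0 and $p$. Then undo the marking, which does not depend on that track. The time is $O(bC)$, and the values of $b$ sum to at most $C$.

For a table call, perform a counting drag. The bits of each marked column occur in increasing order of significance, so one sweep compares two columns. For arithmetic, note that bit $t$ of columns $i$ and $j$ precedes bit $t$ of column $k$. One sweep therefore writes the sum or difference on a scratch track, at the cells of column $k$. Add this track to the table, and clear it by repeating the first sweep, which does not use column $k$. Finally undo the marking. The time is $O(b2^b)$.

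It remains to check the probabilities. For each sequence $\mu$ of measurement outcomes, the classical data follow a single path. Along that path the qubits undergo exactly the controller's gates and projectors, ending in a vector whose squared norm is the probability of $\mu$. Different sequences leave different histories. So $\Phi$ is the orthogonal sum of these branches, each with the correct output. ∎

### 3.3 Logarithmic cost

As in [CR], the memory is a list of records. It begins with a start symbol and ends with $\dashv$. A record $\langle a{:}x\rangle$, with $a$ and $x$ in binary, says that $x$ was assigned to register $X_a$.

To read $X_a$, JUMP with query $\langle a{:}$. If the head is still on the start symbol, the value is 0. Otherwise copy $x$, walk back to the start of the record, and JUMP again to return to cell 0.

To assign a value, JUMP with query $\dashv$. Overwrite that symbol with the new record followed by $\dashv$, and JUMP back from the new $\dashv$.

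The qubit with address $a$ is the qubit in the first cell of a record $[a]$, which is appended on first use. A gate or measurement needs $O(1)$ JUMPs: swap one operand into the control, operate, and swap it back.

Arithmetic and sign tests take linear time on the work tapes. So each QRAM instruction is simulated at a constant multiple of its logarithmic cost. Lemma 5 with $C=O(T)$ and $K=0$ proves part (a).

### 3.4 Unit cost

We replace integers by column numbers, called *handles*. Columns 0 and 1 hold the integers 0 and 1. The program's constants and direct addresses are built by $O(1)$ calls. Each addition or subtraction fills a fresh column.

Keep a balanced search tree of handles, ordered by value, with one canonical handle for each distinct value. Finding or inserting a new value takes $O(\log T)$ comparisons. Store the handle of the contents of $X_a$ in an array, at the position given by the canonical handle of $a$. Rename qubit addresses in the same way. Sign tests are comparisons with column 0.

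Also keep a list of all arithmetic calls. If the columns run out, we double $N$. If an operation overflows, which the signs of its operands and result reveal, we double $W$. In either case, first clear the table by repeating the calls in reverse order; each call is its own inverse. Then replay them with the new dimensions. We have $N=O(T)$ and $W=O(w)$, and we may take $w=O(T)$ because an addition at most doubles the largest magnitude. So there are $O(\log T)$ rebuilds, each with $O(T)$ calls.

The resulting program executes $O(T\log T)$ instructions and table calls, all on $O(\log T)$-bit numbers. Section 3.3 turns it into a controller with
$$C=O(T\log^2T),\qquad K=O(T\log T),\qquad2^\beta=O(Tw).$$
Lemma 5 gives time $O(T^2\log^4T+T^2w\log^2T)$. This proves part (b). ∎

## 4. Proof of Theorem 3

We adapt Hennie's crossing sequences [Hen]. Remscrim [Rem] gave a quantum version for machines whose head position is classical. Here the head is in superposition, and paths with many crossings cannot simply be discarded, because they interfere with the others. We damp them instead. Crossings are charged by squared amplitude, in the spirit of the Las Vegas complexity of [BY].

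Given a cut between cells $c$ and $c+1$, view a halting configuration as a pair of half-tapes, one of them marked with the head position. Put the time stamp with the left half. Let $x_{\mathsf L},x_{\mathsf R}$ be the initial contents of the two halves on input $x$.

**Lemma 6.** Suppose a QTM halts within time $\tau$ on a finite set of inputs, and let $x$ be uniform on that set. Among any $\ell$ cells there is a cell $c$ for which there are vectors
$$\tilde\Phi(x)=\sum_{\theta=1}^R a_\theta(x_{\mathsf L})\otimes b_\theta(x_{\mathsf R}),\qquad R\le(\tau+1)^2\,2^{O(1+\tau/\ell)},$$
with $\|\tilde\Phi(x)\|\le2$ for all $x$, and $\mathbb E\|\Phi(x)-\tilde\Phi(x)\|\le1/50$.

*Proof.* Let $\Pi_c$ project onto head position $c$, and put
$$\omega_c(x)=\sum_{t<\tau}\|\Pi_c(I-F)\psi_t\|^2 .$$
Since $\sum_c\omega_c(x)\le\tau$, one of the given cells has $\mathbb E\,\omega_c\le\tau/\ell$. Fix it, and write $\Pi=\Pi_c$.

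*Damping.* Fix $x$. Replace $U$ by $U(I-\Pi+z\Pi)$, and denote the resulting vectors by $\psi_t^z$ and $\Phi^z$. Then $\|\Phi^z\|\le1$ for $|z|\le1$. Moreover $\Phi^z=\sum_kz^k\Phi_k$, where $\Phi_k$ sums the halting paths of length at most $\tau$ that take exactly $k$ steps from cell $c$.

For $0<r<1$, put $e_t=\psi_t-\psi_t^r$. With $e=(I-F)e_t$ and $\psi=(I-F)\psi_t$, we have
$$e_{t+1}=U\big[(I-\Pi)e+r\Pi e+(1-r)\Pi\psi\big].$$
By orthogonality and convexity,
$$\|e_{t+1}\|^2\le\|e_t\|^2-\|Fe_t\|^2+(1-r)\|\Pi(I-F)\psi_t\|^2 .$$
Summing over $t<\tau$ gives
$$\|\Phi-\Phi^r\|^2\le(1-r)\,\omega_c(x).\tag{5}$$

*Truncation.* Define $\tilde\Phi=\sum_{k<K}(r^k-r^{2K-k})\Phi_k$. The Poisson kernel $\mathcal P_r(\phi)=\sum_{j\in\mathbb Z}r^{|j|}e^{ij\phi}$ is nonnegative and has mean 1. We have
$$\Phi^r-\tilde\Phi=r^K\sum_kr^{|k-K|}\Phi_k=\frac{r^K}{2\pi}\int_0^{2\pi}\mathcal P_r(\phi)\,e^{-iK\phi}\,\Phi^{e^{i\phi}}\,d\phi .$$
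Hence $\|\Phi^r-\tilde\Phi\|\le r^K$. Choose
$$1-r=\frac{10^{-4}}{1+\tau/\ell},\qquad K=\left\lceil\frac5{1-r}\right\rceil .$$
Then $r^K<1/100$, and (5) gives $\mathbb E\|\Phi-\Phi^r\|\le1/100$. Both norm bounds follow.

*Factorization.* A path with $k<K$ steps from $c$ crosses the cut at most $2k+1$ times. Assign each step to the side containing the cell it leaves. The *type* $\theta$ of a path consists of $k$, the sequence of states entered at the crossings, and the numbers of left and right steps. There are at most $K(|Q|+1)^{2K}(\tau+1)^2$ types.

Given the type, the possible sequences of left steps depend only on $x_{\mathsf L}$, and the possible sequences of right steps depend only on $x_{\mathsf R}$. Any two such sequences interleave to a unique halting path of that type. Its amplitude is the product of their amplitudes, and each sequence determines its half of the final configuration. The type determines the time stamp and the coefficient $r^k-r^{2K-k}$. So each type contributes one product vector to $\tilde\Phi$. ∎

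For any projector $E$,
$$\big|\|E\Phi\|^2-\|E\tilde\Phi\|^2\big|\le3\|\Phi-\tilde\Phi\|.$$
Thus replacing $\Phi$ by $\tilde\Phi$ changes a probability by at most $0.06$ on average, even if $E$ depends on $x$.

In both parts below we take $\ell\ge m$ and show that $R=2^{\Omega(m)}$. By Lemma 6, this forces $\tau=\Omega(m^2)=\Omega(n^2)$.

**Part (a).** Use the inputs $x0^my$ with $x,y\in\{0,1\}^m$, and the $m$ middle cells. Let $E$ project onto output 1. It is a sum of two product projectors, according to the side on which the output symbol lies. So the matrix $\tilde p(x,y)=\|E\tilde\Phi\|^2$ has rank at most $2R^2$.

The matrix $A(x,y)=1-2\tilde p(x,y)$ has rank at most $2R^2+1$ and entries of absolute value at most 7. The matrix $((-1)^{x\cdot y})$ has operator norm $2^{m/2}$. The success probability gives the first inequality below, and trace-norm duality gives the second:
$$\tfrac13-0.12\le4^{-m}\sum_{x,y}(-1)^{x\cdot y}A(x,y)\le4^{-m}\,2^{m/2}\|A\|_{\rm tr}\le7\cdot2^{-m/2}\sqrt{2R^2+1}.$$
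The last step uses $\|A\|_{\rm tr}\le\sqrt{\operatorname{rank}A}\,\|A\|_F$. Hence $R=2^{\Omega(m)}$.

**Part (b).** Let $x$ be uniform in $\{0,1\}^n$. A correct output occupies $5n$ cells, and at most $3n$ of them lie in $[-n,2n)$. So either its last $n$ symbols lie in cells $\ge2n$, or its first $n$ symbols lie in cells $<-n$. One of these two alternatives occurs together with a correct output with probability at least $1/3$.

Suppose it is the first. Apply Lemma 6 to the cells $[n,2n)$. The right half is initially blank, so the vectors $b_\theta$ do not depend on $x$. Let $P$ project onto their span, which has dimension at most $R$.

For $y\in\{0,1\}^m$, let $E_y$ project onto the right half-tapes whose last $n$ output symbols spell $y$ with each bit repeated five times. These projectors are mutually orthogonal. Take $y$ to be the last $m$ bits of $x$. A dimension count, as in [Nay], gives
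$$\tfrac13-0.06\le\mathbb E\|(I\otimes E_y)\tilde\Phi(x)\|^2\le4\cdot2^{-m}\sum_y\operatorname{tr}(E_yP)\le4R\,2^{-m}.$$
The second alternative is symmetric, using the cells $[-n,0)$ and the vectors $a_\theta$. Hence $R=2^{\Omega(m)}$. ∎

## 5. Exact polynomial time

EQRAMP is the class of languages decided with certainty by polynomial-time QRAMs. Wang and Ying proved $\mathrm{EQRAMP}\subseteq\mathrm{EQP}$ and left open whether the inclusion is proper. We identify the smaller class and show that no relativizing proof can make the two equal. An oracle QRAM has the additional gate $|y,b\rangle\mapsto|y,b\oplus A(y)\rangle$, at cost at least $|y|+1$.

**Proposition 7.** EQRAMP equals EQP restricted to amplitudes in $\mathbb D$. There is an oracle $A$ with $\mathrm{EQP}^A\not\subseteq\mathrm{EQRAMP}^A$.

*Proof.* One inclusion is the exact case of Theorem 1(b). The other follows from Theorem 2 and [WY, Theorem 2.1]. The latter makes a polynomial-time normal-form QTM stationary, with a fixed halting time for each input length, and adds no amplitudes other than 0 and 1.

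The separation is a variant of an argument of de Graaf and Valiant [dGV]. For each $n\ge1$, put $q=3^n$ and encode $\mathbb Z_2\times\mathbb Z_3^n$ by $2q$ strings of length $2n+1$. We require $A$ to contain either none or exactly $q$ of them. The Deutsch–Jozsa algorithm, with Fourier transforms over $\mathbb Z_2$ and $\mathbb Z_3$, decides which with certainty. So the corresponding unary language lies in $\mathrm{EQP}^A$.

Fix a clocked polynomial-time oracle QRAM and a large $n$, and fix the rest of the oracle. Summing over measurement outcomes shows that the acceptance probability is a multilinear polynomial $p$ in these $2q$ oracle bits. Its coefficients lie in $\mathbb D$, and its degree is $\operatorname{poly}(n)<q$.

Suppose $p(0)=0$ and $p=1$ on all strings of weight $q$. Sum $p$ over the strings of weight $q$ supported on $2q-1$ fixed coordinates. A monomial of degree $k$ in those coordinates is counted $\binom{2q-1-k}{q-1}$ times. By Lucas's theorem this number is $1$ modulo 3 for $k=0$, and $0$ modulo 3 for $0<k<q$. The sum is therefore congruent both to $1$ and to $p(0)=0$ modulo $3\mathbb D$. This is impossible, because $1/3\notin\mathbb D$.

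So some admissible choice of the $2q$ bits defeats the QRAM. Make that choice, freeze the oracle on all lengths the QRAM can query on this input, and continue with the next QRAM at a larger $n$. ∎
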